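\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\noindent{\bf Proof.}\ }{\hfill$\square$\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\gO}{\gamma_\Omega}
\newcommand{\Ac}{\mathfrak A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\di}{\operatorname{div}}

\begin{document}
\title{A short proof of Chueshov's attractor theorem for a fluid--plate
model with longitudinal deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
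\maketitle

\begin{abstract}
We consider a 3D Stokes flow coupled with a nonlinear undamped plate which
moves in its own plane. Chueshov proved that this system has a compact
global attractor of finite fractal dimension, consisting of strong
trajectories. We give a short and complete proof of this theorem under a
slightly weaker dissipativity hypothesis. The linear semigroup decays
because its generator is invertible and symmetric with respect to an
indefinite inner product. The gradient of the energy solves the linear
equation with a square integrable right-hand side, and this gives both an
absorbing set and the regularity of the attractor. One covering argument
gives compactness and finite dimension. Neither elliptic regularity nor any
theorem on attractors is used.
\end{abstract}

\section{Introduction}

We deal with a viscous incompressible fluid in a container whose boundary
consists of a rigid wall and a flat elastic plate. The plate moves only in
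its own plane and is loaded by the shear stress of the fluid. For the origin
of the model we refer to \cite{Ch,Gr}.

Let $\cO\subset\R^3$ be a bounded domain with a sufficiently smooth boundary
$\partial\cO=\Om\cup S$. Here $\Om$ is an open subset of the plane $x_3=0$,
the wall $S$ lies below this plane, and the outer normal $n$ equals
$(0;0;1)$ on $\Om$. The fluid velocity $v=(v^1;v^2;v^3)$, the pressure $p$
and the plate displacement $u=(u^1;u^2)$ satisfy
\begin{gather}
v_t-\nu\Delta v+\nabla p=\tilde G,\qquad \di v=0\quad\text{in }\cO,
\label{fluid}\\
u_{tt}-\Delta u-\lambda\nabla\di u+\nu(v^1_{x_3};v^2_{x_3})+f(u)=0
\quad\text{in }\Om,\label{plate}\\
v=0\ \text{ on }S,\qquad v=(u_t;0)\ \text{ on }\Om,\qquad
u=0\ \text{ on }\partial\Om,\label{bc}
\end{gather}
where $\nu>0$, $\lambda\ge0$, $\tilde G\in[L_2(\cO)]^3$, and $f=\nabla\Phi$
is a potential force of polynomial growth.

Grobbelaar-Van Dalsen \cite{Gr} proved strong stability for a linear version
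of this system with a damped plate. Chueshov \cite[Theorem 4.1]{Ch} showed
that \eqref{fluid}--\eqref{bc} has a regular finite-dimensional global
attractor although the plate is not damped. Models with transversal
displacements were later treated in \cite{AB,CR1,CR2}; see also the survey
\cite{CR3}. We know of no later simplification of the proof in \cite{Ch}.

That proof starts from three facts on the Stokes problem:
$H^{3/2}$-regularity, a trace theorem for the shear stress based on the
harmonicity of the pressure, and an $L_2$-bound obtained with hydrodynamical
potentials. It continues with a perturbed energy functional and a
stabilizability estimate. For asymptotic smoothness, dimension and
regularity it then refers to three separate arguments from the theory of
quasi-stable systems \cite[Corollary 2.7, Theorems 4.3 and 4.17]{CL}.

We prove the whole theorem (Theorem~\ref{th:main} below) without these
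ingredients. Write the system as $U_t+\cA U+\cF(U)=0$ for $U=(v;u;u_t)$.
There are three steps.
\begin{itemize}
\item Let $J$ change the sign of $u$. Then $J\cA^{-1}$ is bounded and
symmetric, and differentiating its quadratic form shows that $e^{-t\cA}$
decays exponentially. Weak solutions of the Stokes problem suffice here.
\item The quantity $Q=U+\cA^{-1}\cF(U)$ is the gradient of the energy, and
\[
Q_t+\cA Q=\cA^{-1}\partial_t\cF(U).
\]
Since $u_t$ is the trace of $v$, viscosity controls $u_t$ in $L_4(\Om)$.
Hence $\partial_t\cF(U)$ is square integrable on the half-line. The
absorbing set and the bound in $\cD(\cA)$ can then be read off from
Duhamel's formula for $Q$.
\item For large $T$ the time-$T$ map is a contraction up to a compact
seminorm of the initial data. Counting covering sets gives the attractor
together with its dimension.
\end{itemize}
We quote only textbook facts on Sobolev spaces and on local solvability of
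semilinear equations, and we state them where they are needed.

Several ideas come from earlier work. The functional setting, the solution
of the stationary linear problem, the control of $u_t$ by the trace theorem,
and the use of Duhamel's formula for differences are taken from \cite{Ch}.
Symmetry with respect to $J$ is classical for damped second order equations
(see, e.g., \cite{JTW}), and the passage from an integral bound to
exponential decay is due to Datko \cite{Da}. For damped wave equations,
gaining regularity by differentiating the nonlinear term in time goes back
to Haraux \cite{Ha} and Ghidaglia and Temam \cite{GT}. Gradient structure
and finite dissipation integrals are standard tools \cite{BV}, and the
former is used for a fluid--plate system in \cite{CR1}. The covering scheme
is that of Ladyzhenskaya \cite{La}, with compact seminorms as in \cite{CL};
see Czaja and Sonner \cite{CS} for a general account. We include the few
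lines of it that we need.

Section~\ref{sec:pre} treats the linear problem and Section~\ref{sec:wp}
constructs the dynamical system. The theorem is stated and proved in
Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:pre}

All spaces are real. The subscripts $\cO$ and $\Om$ mark $L_2$-norms and
inner products, and $\|\cdot\|_4$ is the norm of $[L_4(\Om)]^2$. We set
\begin{gather*}
X=\{v\in[L_2(\cO)]^3:\ \di v=0,\ v\cdot n=0\text{ on }\partial\cO\},\\
V=\{v\in X\cap[H^1(\cO)]^3:\ v=0\text{ on }S\},\qquad
V_0=V\cap[H^1_0(\cO)]^3,\\
W=[H^1_0(\Om)]^2,\qquad Y=[L_2(\Om)]^2\subset W'.
\end{gather*}
Let $P_L$ be the orthoprojector of $[L_2(\cO)]^3$ onto $X$. For $v\in V$ put
$\tau v=(v^1;v^2)|_\Om$, so that $V_0=\ker\tau$. We use the following
standard facts.
\begin{itemize}
\item[(F1)] The embedding $H^1_0(\Om)\subset L_q(\Om)$ is compact for all
$1\le q<\infty$. The Friedrichs inequality and the trace embedding of
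$H^1(\cO)$ into $L_4(\partial\cO)$ give
$\|v\|_\cO+\|\tau v\|_4\le C\|\nabla v\|_\cO$ for $v\in V$.
\item[(F2)] $V_0$ is dense in $X$ \cite[Chapter I, Theorem 1.4]{Te}.
\item[(F3)] Every $b\in[H^{1/2}(\partial\cO)]^3$ with
$\int_{\partial\cO}b\cdot n=0$ is the trace of a divergence-free field
$\phi$ with $\|\phi\|_{H^1(\cO)}\le C\|b\|_{H^{1/2}(\partial\cO)}$
\cite[Chapter I, Lemma 2.2]{GR}.
\end{itemize}
We equip $V$ with the inner product $(\nabla v,\nabla\phi)_\cO$.

\subsection{Stokes problem}

Here we only recall what the fluid terms mean. Let $\psi\in W$. The field
$(\psi;0)$, extended by zero, is tangential and belongs to
$[H^1(\partial\cO)]^3$. By (F3), $\psi=\tau\phi$ for some $\phi\in V$.
Subtracting from $\phi$ its projection onto $V_0$, we get the unique field
$N_0\psi\in V$ which has trace $\psi$ and is orthogonal to $V_0$. This is
the weak solution of the Stokes problem with boundary data $\psi$, and
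$N_0:W\to V$ is linear and bounded.

The Stokes operator $A_0$ is defined as usual: $A_0z=g$ means that
$z\in V_0$, $g\in X$ and $\nu(\nabla z,\nabla\phi)_\cO=(g,\phi)_\cO$ for all
$\phi\in V_0$. It is single-valued by (F2), and it has a bounded inverse
$A_0^{-1}:X\to V_0$ by the Riesz theorem. Put
\[
V_1=\{v\in V:\ \tau v\in W,\ v-N_0\tau v\in\cD(A_0)\},\qquad
Lv=A_0(v-N_0\tau v).
\]
For $v\in V_1$ the shear stress $\gO v\in W'$ is given by Green's formula
\begin{equation}\label{green}
\langle\gO v,\tau\phi\rangle=\nu(\nabla v,\nabla\phi)_\cO-(Lv,\phi)_\cO,
\qquad \phi\in V,\ \tau\phi\in W.
\end{equation}
The right-hand side vanishes for $\phi\in V_0$, so it depends only on
$\tau\phi$. Taking $\phi=N_0\psi$ we see that
\begin{equation}\label{gamma}
\|\gO v\|_{W'}\le C\left(\|\nabla v\|_\cO+\|Lv\|_\cO\right).
\end{equation}

If $v\in V_1$ is of class $H^2$, integration by parts gives
$Lv=-\nu P_L\Delta v$ and $\gO v=\nu(v^1_{x_3};v^2_{x_3})|_\Om$. For general
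$v\in V_1$ our definitions agree with those of \cite[Section 2]{Ch}. There
$-\nu P_L\Delta v$ stands for $Lv$, and we keep this notation. The trace
$\gO v$ is also defined there by Green's formula, from which the pressure
drops out when the test field lies in $V$.

\subsection{Abstract representation of the problem}

We equip $W$ with the inner product
\[
a(u,u^*)=(\nabla u,\nabla u^*)_\Om+\lambda(\di u,\di u^*)_\Om .
\]
The operator $A=-\Delta-\lambda\nabla\di$ is the corresponding Riesz
isomorphism $W\to W'$, and $\|A^{1/2}u\|_\Om^2=a(u,u)$. The phase space is
$\cH=X\times W\times Y$. Its elements are written $U=(v;u;w)$, and its norm
and inner product carry no subscript. With $G=P_L\tilde G$, problem
\eqref{fluid}--\eqref{bc} takes the form
\begin{equation}\label{eq}
U_t+\cA U+\cF(U)=0,\qquad U(0)=U_0,
\end{equation}
where\footnote{In \cite{Ch} the force $G$ is present in the problem but is
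not displayed in the formula for $\cF$.}
\begin{gather*}
\cA U=(Lv;\,-w;\,Au+\gO v),\qquad \cF(U)=(-G;\,0;\,f(u)),\\
\cD(\cA)=\{U\in\cH:\ v\in V_1,\ w=\tau v,\ Au+\gO v\in Y\}.
\end{gather*}

\begin{proposition}\label{pr:lin}
The operator $\cA$ has a bounded inverse defined on all of $\cH$, and there
is $c_0>0$ such that
\begin{equation}\label{diss}
\|v\|_\cO^2+\|w\|_\Om^2+\|w\|_4^2\le c_0(\cA U,U),\qquad U\in\cD(\cA).
\end{equation}
Moreover, $-\cA$ generates a $C_0$-semigroup of contractions, and
$\|e^{-t\cA}\|\le Me^{-\alpha t}$ for some $M,\alpha>0$.
\end{proposition}

\begin{proof}
{\bf 1.} The equation $\cA U=(g;h;k)$ has the unique solution
\begin{equation}\label{inv}
w=-h,\qquad v=A_0^{-1}g-N_0h,\qquad u=A^{-1}(k-\gO v).
\end{equation}
By \eqref{gamma}, $\cA^{-1}$ is bounded.

{\bf 2.} For $U,U^*\in\cD(\cA)$, formula \eqref{green} with $\phi=v^*$ gives
\begin{equation}\label{form}
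\big(\cA U,(v^*;\pm u^*;w^*)\big)
=\nu(\nabla v,\nabla v^*)_\cO+a(u,w^*)\mp a(w,u^*).
\end{equation}
With the upper sign we get $(\cA U,U)=\nu\|\nabla v\|_\cO^2$, and
\eqref{diss} follows from (F1). The operator
$\eps I+\cA=(I+\eps\cA^{-1})\cA$ is onto for small $\eps>0$, so $\cA$ is
maximal accretive. By the Lumer--Phillips theorem \cite[Section 1.4]{Pa},
$\cD(\cA)$ is dense and $-\cA$ generates a contraction semigroup.

{\bf 3.} Let $J(v;u;w)=(v;-u;w)$. With the lower sign, \eqref{form} shows
that $(\cA U,JU^*)$ is symmetric in $U$ and $U^*$. Hence the bounded
operator $B=J\cA^{-1}$ is symmetric. For $U(t)=e^{-t\cA}U_0$ with
$U_0\in\cD(\cA)$ we have $BU_t=-JU$. Therefore, by \eqref{diss},
\[
\frac12\frac d{dt}(BU,U)=-(JU,U)
=\|U\|^2-2\left(\|v\|_\cO^2+\|w\|_\Om^2\right)
\ge\|U\|^2+c_0\frac d{dt}\|U\|^2 .
\]
Since $\|U(t)\|$ does not increase, integration yields
\[
t\|U(t)\|^2\le\int_0^t\|U(s)\|^2ds\le(\|B\|+c_0)\|U_0\|^2 .
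\]
Thus $\|e^{-t\cA}\|\le1/2$ for some $t$, and the semigroup property gives
exponential decay.
\end{proof}

\begin{remark}{\rm
From \eqref{inv} and \eqref{green} one finds
\[
-\tfrac12(BU,U)=(u,w)_\Om+(v,N_0u)_\cO
+\tfrac\nu2\|\nabla N_0u\|_\cO^2-\tfrac12(A_0^{-1}v,v)_\cO .
\]
The first two terms form the perturbation of the energy used in \cite{Ch}.
The last two cancel exactly the mixed terms in its derivative, one of which
is estimated there with hydrodynamical potentials. We do not use this
formula.}
\end{remark}

\section{Well-posedness}\label{sec:wp}

We assume that $f=\nabla\Phi$, where $\Phi\in C^2(\R^2)$ and
\begin{gather}
\Phi(u)\ge0,\qquad |D^2\Phi(u)|\le C(1+|u|^q)\quad\text{for some }C,q\ge0,
\label{phi1}\\
\inf_{u\in\R^2}\left\{u\cdot f(u)+\delta|u|^2\right\}>-\infty
\quad\text{for every }\delta>0.\label{phi2}
\end{gather}
In \cite{Ch}, condition \eqref{phi2} is imposed with $u\cdot f(u)$ replaced
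by the smaller quantity $u\cdot f(u)-c_1(\delta)\Phi(u)$, where
$c_1(\delta)>0$. So all potentials admitted there are admitted here.

By \eqref{phi1}, $|f(u)-f(u^*)|\le C(1+|u|^q+|u^*|^q)|u-u^*|$. H\"older's
inequality and (F1) then give
\begin{equation}\label{lip}
\|\cF(U)-\cF(U^*)\|\le C_R\|u-u^*\|_4\qquad\text{for }\|U\|,\|U^*\|\le R.
\end{equation}
In particular, $\cF$ is Lipschitz on bounded subsets of $\cH$. Let
$U_G=\cA^{-1}(G;0;0)$ and define the energy
\[
\cE(U)=\frac12\|U-U_G\|^2+\int_\Om\Phi(u)\,dx .
\]
It is a nonnegative $C^1$ functional on $\cH$ which is bounded on bounded
sets and has bounded sublevel sets. By \eqref{inv}, its gradient in $\cH$ is
\begin{equation}\label{Q}
Q(U)=U-U_G+(0;A^{-1}f(u);0)=U+\cA^{-1}\cF(U),
\end{equation}
and the third component of $Q(U)$ is $w$. Equation \eqref{eq} now reads
$U_t=-\cA Q(U)$.

\begin{definition}{\rm
A {\em strong} solution on $[0,T]$ is a function $U\in W^{1,1}(0,T;\cH)$
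which lies in $\cD(\cA)$ and satisfies \eqref{eq} for almost all $t$. It is
{\em classical} if $U\in C([0,T];\cD(\cA))\cap C^1([0,T];\cH)$. A
{\em generalized} solution is a limit of strong solutions in
$C([0,T];\cH)$.}
\end{definition}

We use the standard local existence theorem
\cite[Theorem 4.3.4 and Proposition 4.3.9]{CH}: if $\cA$ is maximal
accretive in a Hilbert space, $\cF$ is Lipschitz on bounded sets and
$U_0\in\cD(\cA)$, then \eqref{eq} has a classical solution, which continues
as long as its norm stays bounded.

\begin{theorem}\label{th:wp}
For every $U_0\in\cH$, problem \eqref{eq} has a unique generalized solution
$U(t)=S_tU_0$, $t\ge0$. The maps $S_t$ are continuous and form a semigroup,
$\cE(U(t))$ does not increase, and
\begin{equation}\label{duh}
U(t)=e^{-t\cA}U_0-\int_0^te^{-(t-s)\cA}\cF(U(s))\,ds .
\end{equation}
If $U_0\in\cD(\cA)$, then the solution is classical and
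\begin{equation}\label{int}
\int_0^\infty\|u_t\|_4^2\,dt\le c_0\,\cE(U_0).
\end{equation}
\end{theorem}

\begin{proof}
Along a classical solution, \eqref{diss} applied to $Q=Q(U)\in\cD(\cA)$ gives
\[
\frac d{dt}\cE(U)=(Q,U_t)=-(\cA Q,Q)\le-c_0^{-1}\|u_t\|_4^2 .
\]
So $\|U_0\|\le R$ implies $\|U(t)\|\le C_R$, the solution is global, and
\eqref{int} holds. Strong solutions satisfy Duhamel's formula \eqref{duh},
and hence so do generalized ones. By \eqref{lip} and Gronwall's lemma, two
generalized solutions which stay in a ball satisfy
$\|U(t)-U^*(t)\|\le e^{Ct}\|U_0-U_0^*\|$, with $C$ depending only on the
ball. This gives uniqueness. Since $\cD(\cA)$ is dense, it also gives
existence, continuous dependence and monotonicity of $\cE$ for all
$U_0\in\cH$.
\end{proof}

\section{Main result}\label{sec:main}

A compact {\em global attractor} is a compact set $\Ac\subset\cH$ such that
$S_t\Ac=\Ac$ for $t\ge0$ and ${\rm dist}(S_tU,\Ac)\to0$ as $t\to\infty$,
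uniformly for $U$ in bounded sets. Its {\em fractal dimension} is
$\limsup_{\eps\to0}\ln N(\Ac,\eps)/\ln(1/\eps)$, where $N(\Ac,\eps)$ is the
least number of closed sets of diameter at most $2\eps$ that cover $\Ac$.

\begin{theorem}[cf.\ {\cite[Theorem 4.1]{Ch}}]\label{th:main}
Under \eqref{phi1} and \eqref{phi2}, the system $(\cH,S_t)$ has a compact
global attractor $\Ac$ of finite fractal dimension. Every full trajectory
$U=(v;u;u_t)$ in $\Ac$ belongs to $C(\R;\cD(\cA))\cap C^1(\R;\cH)$ and
satisfies
\begin{equation}\label{reg}
\|v_t\|_\cO+\|P_L\Delta v\|_\cO+\|A^{1/2}u_t\|_\Om+\|u_{tt}\|_\Om
+\|Au+\gO v\|_\Om\le C_\Ac
\end{equation}
for all $t\in\R$, with $C_\Ac$ independent of the trajectory.
\end{theorem}

\subsection{Dissipativity and smoothing}

\begin{proposition}\label{pr:diss}
There is $E_0$ such that the closed, bounded, forward invariant set
$\cB=\{U:\cE(U)\le E_0\}$ is absorbing: for each $R$ there is $t_R$ with
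$S_tU_0\in\cB$ whenever $\|U_0\|\le R$ and $t\ge t_R$. Moreover, for some
$\rho,C>0$ the set $\cK=\{U\in\cD(\cA):\|\cA U\|\le\rho\}$ satisfies
\begin{equation}\label{attr}
{\rm dist}(S_tU_0,\cK)\le Ce^{-\alpha t},\qquad U_0\in\cB,\ t\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Let $\|U_0\|\le R$ and $U(t)=S_tU_0$. The constants below depend on $U_0$
only through $R$. By density and the continuity of $S_t$ we may therefore
assume that $U_0\in\cD(\cA)$.

{\bf 1.} Put $F(t)=\cF(U(t))$. Since $u\in C^1(\R_+;W)$, estimate
\eqref{lip} shows that $F$ is locally Lipschitz and
$\|F'\|\le C_R\|u_t\|_4$ almost everywhere. By \eqref{int}, the norm of $F'$
in $L_2(\R_+;\cH)$ is at most $C_R$. The function
$Q(t)=Q(U(t))=U(t)+\cA^{-1}F(t)$ is a strong solution of
$Q'+\cA Q=\cA^{-1}F'$. Hence
\begin{equation}\label{key}
Q(t)=e^{-t\cA}Q(U_0)+\cA^{-1}r(t),\qquad
r(t)=\int_0^te^{-(t-s)\cA}F'(s)\,ds .
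\end{equation}
As $\|e^{-t\cA}\|\le Me^{-\alpha t}$, the Cauchy--Schwarz inequality and
Young's convolution inequality give
\begin{equation}\label{r}
\sup_{t\ge0}\|r(t)\|^2+\int_0^\infty\|r(t)\|^2dt\le C_R .
\end{equation}

{\bf 2.} By \eqref{Q} and \eqref{phi2} with small $\delta$, every $U\in\cH$
satisfies
\[
(Q(U),U)=\|U\|^2-(U_G,U)+(f(u),u)_\Om\ge\tfrac12\|U\|^2-C .
\]
So the set $\{U:\|Q(U)\|\le1\}$ is bounded. Let $E_0$ be an upper bound for
$\cE$ on this set; it does not depend on $R$. By \eqref{key} and \eqref{r}
there is a number $t_R$ such that $\int_0^\infty\|Q(t)\|^2dt<t_R$. Then
$\|Q(t)\|\le1$ at some moment $t\le t_R$. At that moment $U(t)\in\cB$, and
the solution stays in $\cB$ because $\cE$ does not increase.

{\bf 3.} Now fix $R$ such that $\|U_0\|\le R$ on $\cB$, and rewrite
\eqref{key} as
\[
U(t)=e^{-t\cA}Q(U_0)+\cA^{-1}\big[r(t)-F(t)\big].
\]
The norm of the bracket is bounded by a constant $\rho$ depending only on
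$R$. This proves \eqref{attr}.
\end{proof}

\subsection{Covering property}

\begin{proposition}\label{pr:cov}
There are $T>0$ and an integer $m$ with the following property. If
$D\subset\cB$ has diameter at most $d$, then $S_TD$ is a union of $m$ sets
of diameter at most $d/2$.
\end{proposition}

\begin{proof}
Choose $T$ with $\|e^{-T\cA}\|\le1/4$. Let $\pi(v;u;w)=u$ and consider the
seminorm
\[
\sigma(Z)=\int_0^T\|\pi e^{-s\cA}Z\|_4\,ds,\qquad Z\in\cH .
\]
For $U,U^*\in\cB$ put $Z=U-U^*$ and $\Xi(t)=S_tU-S_tU^*-e^{-t\cA}Z$. By
\eqref{duh} and \eqref{lip}, for $t\le T$ we have
\[
\|\Xi(t)\|\le C\int_0^t\|\pi e^{-s\cA}Z+\pi\Xi(s)\|_4\,ds
\le C\sigma(Z)+C'\int_0^t\|\Xi(s)\|\,ds .
\]
Gronwall's lemma gives a constant $\kappa>0$ such that
\begin{equation}\label{sq}
\|S_TU-S_TU^*\|\le\tfrac14\|U-U^*\|+\kappa\,\sigma(U-U^*),
\qquad U,U^*\in\cB .
\end{equation}

If $Z_j\to0$ weakly in $\cH$, then $\sigma(Z_j)\to0$ by the compact
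embedding in (F1) and dominated convergence. The closed unit ball of $\cH$
is weakly sequentially compact, so it is totally bounded with respect to
$\sigma$. Split it into sets $P_1,\dots,P_m$ of $\sigma$-diameter at most
$1/(4\kappa)$. For any fixed $U\in D$, the set $D$ is the union of the sets
$D_i=D\cap(U+dP_i)$. By \eqref{sq}, the diameter of $S_TD_i$ is at most
$d/4+d/4$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{th:main}}

The sets $S_t\cB$ decrease as $t$ grows. We put
$\Ac=\bigcap_{t\ge0}\overline{S_t\cB}\subset\cB$.

\smallskip\noindent{\em Compactness and dimension.}
Let $d_0$ be the diameter of $\cB$. By Proposition~\ref{pr:cov} and
induction, $S_{kT}\cB$ is a union of $m^k$ sets of diameter at most
$2^{-k}d_0$. Their closures cover the closed set $\Ac$. Hence $\Ac$ is
compact and its fractal dimension is at most $\log_2m$.

\smallskip\noindent{\em Attraction and invariance.}
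Let $U_j\in\cB$ and $t_j\to\infty$. For each $k$, all but finitely many
terms of the sequence $S_{t_j}U_j$ lie in $S_{kT}\cB$. So this sequence is
totally bounded and has a limit point. By definition, $\Ac$ is the set of
all limit points of such sequences. Therefore $\Ac$ is nonempty and attracts
$\cB$, and hence it attracts every bounded set. If $S_{t_j}U_j\to U$, then
$S_tU=\lim S_{t_j+t}U_j\in\Ac$. Also $U=S_tU^*$, where $U^*\in\Ac$ is any
limit point of $S_{t_j-t}U_j$. Thus $S_t\Ac=\Ac$.

\smallskip\noindent{\em Regularity.}
The set $\cK$ is the image of a closed ball under $\cA^{-1}$, so it is
weakly compact and hence closed. Since $\Ac=S_t\Ac\subset S_t\cB$ for all
$t$, estimate \eqref{attr} gives $\Ac\subset\cK$. By Theorem~\ref{th:wp}, a
full trajectory in $\Ac$ is then a classical solution on every half-line
$[s,\infty)$. So it belongs to $C(\R;\cD(\cA))\cap C^1(\R;\cH)$, and
\[
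\|\cA U(t)\|\le\rho,\qquad
\|U_t(t)\|\le\rho+\sup_{\cB}\|\cF\|,\qquad t\in\R .
\]
Since $\cA U=(-\nu P_L\Delta v;\,-u_t;\,Au+\gO v)$ and
$U_t=(v_t;u_t;u_{tt})$, these two bounds give \eqref{reg}.
\hfill$\square$

\begin{remark}{\rm
Condition \eqref{phi2} is strictly weaker than its counterpart in \cite{Ch}.
The potential $\Phi(u)=\int_0^{|u|^2}s\sin^2s\,ds$ satisfies \eqref{phi1}
and $u\cdot f(u)\ge0$. On the circles where $\sin|u|^2=0$ we have
$u\cdot f(u)=0$ and $\Phi(u)=|u|^4/4$, so the hypothesis of \cite{Ch}
fails.}
\end{remark}

\end{document}
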